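\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}

\title{Asymptotic associated primes and grade: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
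\keywords{Asymptotic associated primes; asymptotic grade; associated graded
modules; normal ideals; Rees valuations}
\subjclass[2020]{Primary 13A30, 13B22; Secondary 13C14, 13C15}

\begin{document}

\begin{abstract}
Let $(A,\m)$ be a Cohen-Macaulay local ring with infinite residue field, and let
$I$ be a normal ideal of height at least two. Let $M$ be a first syzygy of a
maximal Cohen-Macaulay module, and assume that $M$ is free on the punctured
spectrum. Ghosh, Mallick and Puthenpurakal proved, for excellent $A$, that if
$\m\notin\Ass(M/I^nM)$ for all large $n$, then the irrelevant ideal has grade at
least two on $G_{I^n}(M)$ for all large $n$. We give a short proof that uses
neither local cohomology nor specialization by generic elements. Its main step
compares two values of the Hilbert function of a graded domain. Excellence is not
needed.
\end{abstract}

\maketitle

\section{Introduction}

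Let $I$ be an ideal of a Noetherian local ring $(A,\m)$, and let $M$ be a finitely
generated $A$-module. Brodmann \cite{Br} showed that $\Ass_A(M/I^nM)$ does not
depend on $n$ once $n$ is large. Write $\Ass^\infty_I(M)$ for this set. Ghosh,
Mallick and Puthenpurakal \cite{GMP} found that, for syzygies of maximal
Cohen-Macaulay (MCM) modules, the absence of $\m$ from $\Ass^\infty_I(M)$ forces a
lower bound on the grade of certain associated graded modules. This note gives a
simpler proof of their theorem. We work under the following assumptions.

\begin{enumerate}[({I.}1)]
\item $A$ is Cohen-Macaulay and $A/\m$ is infinite.
\item $I$ is a proper ideal of height at least $2$ which is \emph{normal}, that
is, all its powers are integrally closed.
\item There is an exact sequence $0\to M\to F\to L\to 0$ in which $F$ is a
finitely generated free module and $L$ is MCM.
\item $M_P$ is free over $A_P$ for each prime $P\neq\m$.
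\end{enumerate}

For an ideal $J$ and a module $N$, put
$G_J(N)=\bigoplus_{j\geqslant0}J^jN/J^{j+1}N$. The ideal of $G_J(A)$ generated by
the elements of positive degree is written $G_J(A)_+$.

\begin{theorem}[$=$ \ref{thm:module}]\label{main}
Assume {\rm (I.1)--(I.4)}. If $\m\notin\Ass^\infty_I(M)$, then
\[
\grade\bigl(G_{I^n}(A)_+,G_{I^n}(M)\bigr)\geqslant2\quad\text{for all }n\gg0 .
\]
\end{theorem}

This is \cite[Theorem~1.2]{GMP} without the additional assumptions made there,
namely that $A$ is excellent, $\dim A\geqslant3$, and $M$ is not free. The
companion result on $\Tor_1$, \cite[Theorem~1.3]{GMP}, follows in a few lines
(Corollary~\ref{cor:tor}). The results of \cite{GMP} on complete intersections
are independent of these and are not considered here.

The difficulty in Theorem~\ref{main} lies in the corresponding statement for the
ring, which is \cite[Theorem~3.4]{GMP} when $A$ is excellent.

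\begin{theorem}[$=$ \ref{thm:ring}]\label{ring}
Assume {\rm (I.1)} and {\rm (I.2)}. Then
$\grade(G_{I^n}(A)_+,G_{I^n}(A))\geqslant2$ for all $n\gg0$.
\end{theorem}

For $\m$-primary $I$, Theorem~\ref{ring} is due to Huckaba and Huneke \cite{HH}.
Huckaba and Marley \cite[Theorem~3.4]{HM} obtained the bound
$\operatorname{depth}G_{I^n}(A)\geqslant2$ for more general normal ideals; when
$I$ is not $\m$-primary, this is a weaker conclusion than the bound on grade.
Puthenpurakal \cite{P1} reproved the $\m$-primary case using the local cohomology
of the non-finitely generated module $\bigoplus_j A/I^{j+1}$. In \cite{P2} he
treated integral closure filtrations in the same way, with the help of a theorem
of Ciuperc\u{a} \cite{Ci}. The proof in \cite{GMP} extends this method to ideals
that need not be $\m$-primary. At the decisive point it makes a flat extension and
applies the theorem of Hong and Ulrich \cite[Theorem~2.1]{HU} that integral
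closure commutes with specialization by a generic element. That theorem in turn
rests on a vanishing theorem for local cohomology which goes back to Itoh
\cite{It}; see \cite[Theorem~1.2]{HU}.

\medskip
\emph{Technique of the proof:}
We choose one element $a\in I$ and prove directly that
\[
\bigl((I^{2n}+a^nA):I^n\bigr)=I^n\quad\text{for every }n\geqslant1
\]
(Lemma~\ref{key}). If $f$ were a counterexample, then multiplication by a power of
$f/a^n$ would embed a graded piece of a quotient domain of $G_I(A)$ into a piece
of lower degree. This is impossible, because the ranks of these pieces strictly
increase. The rest of the argument uses the Artin-Rees lemma and the behaviour of
grade in short exact sequences. No specialization or vanishing theorem is used,
and no result of \cite{GMP} is assumed.

Several ideas are borrowed. Working modulo one element of $I^n$, so that only the
lowest degree remains to be checked, is the plan of \cite{P1,P2,GMP}. The passage
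from $A$ to $M$ uses the same vanishing of $\Tor_1$ as \cite[Theorem~4.1]{GMP}.
The valuations we use are the Rees valuations of $I$; see \cite[Chapter~10]{HS}.
Measuring elements by fractional orders, and excluding those of negative degree,
is Itoh's idea \cite{It}, as presented in \cite[Section~1]{HU}. There it is carried
out by adjoining a root of the Rees variable, normalizing twice and computing local
cohomology. The contribution of this note is to replace those steps, and the
generic element, by the rank comparison in Lemma~\ref{key}.

\medskip
Section~\ref{sec:prelim} contains two lemmas on colon submodules.
Theorem~\ref{ring} is proved in Section~\ref{sec:ring}, and Theorem~\ref{main} in
Section~\ref{sec:module}.

\section{Preliminaries on grade and colon submodules}\label{sec:prelim}

In this section $(A,\m)$ is any Noetherian local ring, $I$ and $J$ are proper
ideals, and $N$ is a finitely generated $A$-module.

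\begin{para}\label{grade}
For an ideal $\mathfrak a$ of a Noetherian ring $S$ and a finitely generated
$S$-module $E$, one has
$\grade(\mathfrak a,E)=\inf\{i:\Ext^i_S(S/\mathfrak a,E)\neq0\}$; see
\cite[Section~1.2]{BH}. Thus the grade is positive exactly when
$(0:_E\mathfrak a)=0$. It drops by one modulo an $E$-regular element of
$\mathfrak a$. An exact sequence $0\to E'\to E\to E''\to0$ gives
\begin{equation}\label{depthlemma}
\grade(\mathfrak a,E')\geqslant
\min\{\grade(\mathfrak a,E),\ \grade(\mathfrak a,E'')+1\}.
\end{equation}
If the class of $y\in J^{j-1}N$ in $G_J(N)$ is killed by $G_J(A)_+$, then
$Jy\subseteq J^{j+1}N$. Hence
\begin{equation}\label{positive}
(J^{j+1}N:_NJ)=J^jN\ \text{ for all }j\geqslant1
\quad\Longrightarrow\quad \grade(G_J(A)_+,G_J(N))\geqslant1 .
\end{equation}
\end{para}

\begin{para}
Let $c(N)$ be the least integer $c\geqslant1$ such that $(I^{j+1}N:_NI)=I^jN$ for
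all $j\geqslant c$. Put $c(N)=\infty$ if there is no such integer. Taking the colon
by $I$ repeatedly, we get
\begin{equation}\label{iterate}
(I^{j+n}N:_NI^n)=I^jN\quad\text{for all }j\geqslant c(N)\text{ and }n\geqslant1 .
\end{equation}
\end{para}

The first lemma is standard; compare \cite{RR}.

\begin{lemma}\label{finite}
If $I$ contains an $N$-regular element $z$, then $c(N)<\infty$.
\end{lemma}

\begin{proof}
The submodule of $G_I(N)$ killed by $G_I(A)_+$ is finitely generated over $A/I$.
So it vanishes in all degrees $\geqslant b$, for some $b\geqslant0$. By the
Artin-Rees lemma there is $c\geqslant1$ with $I^{c+1}N\cap zN\subseteq zI^bN$.

Let $j\geqslant c$ and $Iy\subseteq I^{j+1}N$. Then $zy\in zI^bN$, so $y\in I^bN$.
If $y\in I^iN$ with $b\leqslant i<j$, then the class of $y$ in degree $i$ is killed
by $G_I(A)_+$, and so $y\in I^{i+1}N$. It follows that $y\in I^jN$.
\end{proof}

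\begin{lemma}\label{powers}
Suppose $a\in I$ satisfies $(I^{j+1}:a)=I^j$ for all $j\geqslant0$. Then
\[
c(A/a^nA)\leqslant c(A/aA)+n-1\quad\text{for all }n\geqslant1 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geqslant2$, let
$j\geqslant c(A/aA)+n-1$, and suppose $If\subseteq I^{j+1}+a^nA$. Since
$j\geqslant c(A/aA)$, we can write $f=ag+e$ with $e\in I^j$. Then
$aIg\subseteq I^{j+1}+a^nA$, and the assumption on $a$ gives
$Ig\subseteq I^j+a^{n-1}A$. By induction $j-1\geqslant c(A/a^{n-1}A)$, so
$g\in I^{j-1}+a^{n-1}A$. Hence $f\in I^j+a^nA$.
\end{proof}

\section{Asymptotic grade for normal ideals}\label{sec:ring}

The following hypothesis is in force for the whole section.

\begin{hypothesis}\label{hyp}
$(A,\m)$ is a Cohen-Macaulay local ring with infinite residue field, and $I$ is a
proper normal ideal with $\height I\geqslant2$.
\end{hypothesis}

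\begin{para}\label{setup}
Let $t$ be a variable. Put $u=t^{-1}$ and
$R=A[It,u]=\bigoplus_{j\in\mathbb Z}I^jt^j$, where $I^j=A$ for $j\leqslant0$. Then
$R/uR=G_I(A)$, and $u^jR\cap A=I^j$ for $j\geqslant0$. Since $I$ is normal, $R$ is
integrally closed in $R[u^{-1}]=A[t,t^{-1}]$; see \cite[Proposition~5.2.1]{HS}.

Let $\cP=\Ass_R(R/uR)$. This is a finite non-empty set of homogeneous primes. For
$\p\in\cP$, the quotient $D=R/\p$ is a graded domain generated by $D_1$ over
$D_0=A/(\p\cap A)$. We write $h_\p(j)$ for the rank of the $D_0$-module $D_j$.
\end{para}

We first establish the two classical properties of $\cP$ that we need.

\begin{lemma}\label{val}
For each $\p\in\cP$, the ring $R_\p$ is a discrete valuation ring. Let
$v_\p\colon R\to\mathbb Q_{\geqslant0}\cup\{\infty\}$ be the induced valuation,
scaled so that $v_\p(u)=1$. Then, for $f\in A$ and $j\geqslant0$,
\begin{equation}\label{member}
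f\in I^j\iff v_\p(f)\geqslant j\ \text{ for all }\p\in\cP .
\end{equation}
\end{lemma}

\begin{proof}
Put $V=R_\p$ and $\n=\p V$. Write $\p=(uR:r)$ with $r\in R$, and let
$y=r/u\in V[u^{-1}]$. Then $y\notin V$ and $y\n\subseteq V$. Suppose
$y\n\subseteq\n$. As $\n$ contains the regular element $u$, the determinant trick
shows that $y$ is integral over $V$. This is impossible, since $V$ is integrally
closed in $V[u^{-1}]$. So $y\pi=1$ for some $\pi\in\n$, and
$\n=\pi y\n\subseteq\pi V$. Thus $\n$ is principal and not nilpotent, which means
that $V$ is a discrete valuation ring.

The module $R/u^jR$ has a filtration with factors isomorphic to $R/uR$, so its
associated primes lie in $\cP$. Hence $f\in u^jR$ if and only if $f\in u^jR_\p$
for all $\p\in\cP$. This is \eqref{member}.
\end{proof}

\begin{lemma}\label{growth}
For each $\p\in\cP$, we have $1=h_\p(0)<h_\p(1)<h_\p(2)<\cdots$.
\end{lemma}

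\begin{proof}
Put $D=R/\p$, $P=\p\cap A$ and $k=\Frac(A/P)$. Note that $P\supseteq I$. We claim
that
\begin{equation}\label{trdeg}
\trdeg_k\Frac(D)=\height P\geqslant2 .
\end{equation}
Let $\q$ be the kernel of $R\to R_\p$. By Lemma~\ref{val}, $\q$ is a minimal prime
of $R$ and $\height(\p/\q)=1$. Also $u\notin\q$ and $R[u^{-1}]=A[t,t^{-1}]$.
Therefore $Q=\q\cap A$ is a minimal prime of $A$, and $\Frac(R/\q)=\Frac(A/Q)(t)$.
A Cohen-Macaulay ring is universally catenary, so the dimension formula holds for
the extension $A/Q\subseteq R/\q$; see \cite[Theorems~15.6 and 17.9]{Ma}. It reads
\[
\height(\p/\q)+\trdeg_k\Frac(D)=\height(P/Q)+1 .
\]
As $A_P$ is equidimensional, $\height(P/Q)=\height P$, and \eqref{trdeg} follows.

By \eqref{trdeg} there are $\xi,\eta\in D_1$ which are algebraically independent
over $k$. Let $W_j$ be the $k$-span of $D_j$ in $\Frac(D)$. It is non-zero and has
dimension $h_\p(j)$, and $\xi W_j\subseteq W_{j+1}$. If this inclusion were an
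equality, then $(\eta/\xi)W_j\subseteq W_j$, and $\eta/\xi$ would be algebraic
over $k$. So the inclusion is strict.
\end{proof}

\begin{para}[\textbf{Choice of an element}]\label{choice}
For $\p\in\cP$ we have $h_\p(1)\neq0$, so the ideal $\{w\in I: wt\in\p\}$ is
strictly contained in $I$. By Nakayama's lemma its image in $I/\m I$ is a proper
subspace. Since $A/\m$ is infinite, we may fix $a\in I$ such that $at\notin\p$ for
all $\p\in\cP$. From $a=u\cdot at$ we get $v_\p(a)=1$ for all $\p\in\cP$. Hence,
by \eqref{member},
\begin{equation}\label{cancel}
(I^{j+n}:a^n)=I^j\quad\text{for all }j,n\geqslant0 .
\end{equation}
In particular $(0:a)\subseteq\bigcap_jI^j=0$, so $a$ is $A$-regular. As
$\grade(I,A)\geqslant2$, the ideal $I$ contains an $A/aA$-regular element. Thus
$c(A/aA)<\infty$ by Lemma~\ref{finite}.
\end{para}

The next lemma is the main step of the proof.

\begin{lemma}\label{key}
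Let $n\geqslant1$ and $f\in A$. If $fI^n\subseteq a^nA+I^{2n}$, then $f\in I^n$.
\end{lemma}

\begin{proof}
Suppose $f\notin I^n$. Choose $\p\in\cP$ for which $\alpha=v_\p(f)$ is smallest.
By \eqref{member} we have $\alpha<n$. Write $\alpha=r/s$ with integers
$r\geqslant0$ and $s\geqslant1$, so that $r<ns$.

Take any $w_1,\dots,w_s\in I^n$, and write
\begin{equation}\label{relations}
fw_i=a^ng_i+e_i\qquad\text{with }g_i\in A,\ e_i\in I^{2n}.
\end{equation}
For every $\q\in\cP$ we have $v_\q(fw_i)\geqslant\alpha+n$ and
$v_\q(e_i)\geqslant2n>\alpha+n$. Therefore $v_\q(a^ng_i)\geqslant\alpha+n$, that
is, $v_\q(g_i)\geqslant\alpha$. By \eqref{member}, both $f^s$ and
$g=g_1\cdots g_s$ belong to $I^r$.

Multiply the $s$ equations \eqref{relations}. Each term on the right other than
$a^{ns}g$ has some $e_i$ as a factor, so
\[
v_\p\bigl(f^sw_1\cdots w_s-a^{ns}g\bigr)>s(\alpha+n)=r+ns .
\]
Hence the element
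\[
(f^st^r)(w_1\cdots w_s\,t^{ns})-(at)^{ns}(gt^r)
\]
of $R$ has positive value under $v_\p$, and so lies in $\p$. Let $\varphi$ and
$\xi$ be the images of $f^st^r$ and $at$ in $D=R/\p$. Since the products
$w_1\cdots w_s$ generate $I^{ns}$, we have shown that
\[
\varphi D_{ns}\subseteq\xi^{ns}D_r .
\]
Now $v_\p(f^st^r)=s\alpha-r=0$, so $\varphi$ is a non-zero element of the domain
$D$. Comparing ranks gives $h_\p(ns)\leqslant h_\p(r)$. As $r<ns$, this
contradicts Lemma~\ref{growth}.
\end{proof}

\begin{theorem}\label{thm:ring}
With Hypothesis~{\rm\ref{hyp}} and with $a$ as in {\rm\ref{choice}},
\[
\grade(G_{I^n}(A)_+,G_{I^n}(A))\geqslant2\quad\text{for every }n\geqslant c(A/aA).
\]
\end{theorem}

\begin{proof}
Put $J=I^n$ and $x=a^n$. By \eqref{cancel}, $(J^{j+1}:x)=J^j$ for all
$j\geqslant0$. So the class $x^*\in J/J^2$ is regular on $G_J(A)$, and
$xA\cap J^{j+1}=xJ^j$. The last equality gives
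$G_J(A)/x^*G_J(A)\cong G_J(A/xA)$. By \eqref{positive} it now suffices to show that
\[
\bigl((J^{j+1}+xA):J\bigr)=J^j+xA\quad\text{for all }j\geqslant1 .
\]
For $j=1$ this is Lemma~\ref{key}. For $j\geqslant2$, Lemma~\ref{powers} gives
$nj\geqslant2n\geqslant c(A/aA)+n-1\geqslant c(A/xA)$, so \eqref{iterate} applies
to the module $A/xA$.
\end{proof}

\section{Applications to $\Ass^\infty_I(M)$ and $T^\infty_1(I,M)$}
\label{sec:module}

We can now prove the main theorem.

\begin{theorem}\label{thm:module}
With Hypothesis~{\rm\ref{hyp}}, let $0\to M\to F\to L\to0$ be exact, where $F$ is
finitely generated and free, $L$ is MCM, and $M_P$ is free for all primes
$P\neq\m$. Suppose $\m\notin\Ass_A(M/I^nM)$ for all $n\geqslant n_0$. Then
\[
\grade(G_{I^n}(A)_+,G_{I^n}(M))\geqslant2
\quad\text{for every }n\geqslant\max\{n_0,\,c(A/aA),\,c(L)\},
\]
where $a$ is as in {\rm\ref{choice}}, and this maximum is finite.
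\end{theorem}

\begin{proof}
We saw in \ref{choice} that $c(A/aA)<\infty$. The $A$-regular element $a$ is
regular on the MCM module $L$, so $c(L)<\infty$ by Lemma~\ref{finite}.

For a prime $P\neq\m$, the module $L_P$ is zero or MCM, and it has finite
projective dimension. It is therefore free, by the Auslander-Buchsbaum formula,
and the given sequence splits at $P$. Hence $(M\cap I^iF)/I^iM$ is a submodule of
$M/I^iM$ of finite length. For $i\geqslant n_0$ it must be zero.

Let $n$ be as in the statement, and put $J=I^n$. By the previous paragraph,
$0\to J^jM\to J^jF\to J^jL\to0$ is exact for all $j\geqslant0$. So we have an
exact sequence of $G_J(A)$-modules
\[
0\longrightarrow G_J(M)\longrightarrow G_J(F)\longrightarrow G_J(L)
\longrightarrow0 .
\]
The ideal $G_J(A)_+$ has grade at least $2$ on $G_J(F)$ by
Theorem~\ref{thm:ring}. It has grade at least $1$ on $G_J(L)$ by \eqref{iterate}
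and \eqref{positive}. Now apply \eqref{depthlemma}.
\end{proof}

The set $\Ass_A\Tor^A_1(M,A/I^n)$ is also constant for large $n$
\cite[Theorem~1]{MS}. As in \cite{GMP}, call it $T_1^\infty(I,M)$. Write $l(I)$
for the analytic spread of $I$, the dimension of
$\bigoplus_{j\geqslant0}I^j/\m I^j$. We recover \cite[Theorem~1.3]{GMP} by
essentially the deduction given there, again without excellence.

\begin{corollary}\label{cor:tor}
With Hypothesis~{\rm\ref{hyp}}, suppose that $A$ is a Gorenstein isolated
singularity of dimension $d$, and that $l(I)<d$. Let $M$ be a Cohen-Macaulay module
of dimension $d-1$. Let $0\to Y\to X\to M\to0$ be exact, with $X$ MCM and $Y$ of
finite projective dimension, and put $N=\Syz_1^A(X)$. Then
$\m\notin T_1^\infty(I,M)$ if and only if $\m\notin\Ass_I^\infty(N)$. When these
conditions hold, $\grade(G_{I^n}(A)_+,G_{I^n}(N))\geqslant2$ for all $n\gg0$.
\end{corollary}

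\begin{proof}
First, $\m\notin\Ass_A(A/I^n)$ for every $n$ (compare
\cite[Proposition~4.1]{Mc}). Indeed, suppose $f\notin I^n$ and $\m f\subseteq I^n$.
Choose $\p\in\cP$ with $v_\p(f)<n$. Then $v_\p$ is positive on $\m$, so
$\p\cap A=\m$. Thus $R/\p$ is a quotient of $\bigoplus_jI^j/\m I^j$, and it has
dimension $d$ by \eqref{trdeg}. This contradicts $l(I)<d$.

The module $Y$ has depth at least $d$ and finite projective dimension, so it is
free. As $A$ is an isolated singularity, $X$ and $N$ are free on the punctured
spectrum. So $T_n=\Tor_1^A(X,A/I^n)$ has finite length. Write
$0\to N\to F\to X\to0$ with $F$ free. We have exact sequences
\[
0\to T_n\to\Tor_1^A(M,A/I^n)\to Y/I^nY
\qquad\text{and}\qquad
0\to T_n\to N/I^nN\to F/I^nF .
\]
In neither sequence is $\m$ associated to the last term. Hence each of the two
conditions is equivalent to $T_n=0$ for $n\gg0$. The final assertion is
Theorem~\ref{thm:module} applied to $N$.
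\end{proof}

\end{document}
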